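\documentclass[showkeys]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{Masked singularities without symmetry in Weyl gravity and rigidity of Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singularity is called masked if the Weyl tensor stays bounded while the Ricci and Riemann invariants diverge. For vacuum Weyl gravity we classify, with no symmetry assumption, the masked singularities at which a closed universe collapses with bounded shape in finite conformal time. We prove that (i)~they extend smoothly in the conformal sense and are determined by three tensors on the singular surface; (ii)~for a scale factor $\tau^p$, $0<p<1$, there are solutions that are not conformally flat exactly when $p\le 1/3$; and (iii)~every closed three-manifold carries one that is not conformally Einstein. Masked bounces, changes in metric signature and wormholes of any genus are obtained with nonzero Weyl tensor. Finally, every Ricci flow on a closed three-manifold occurs as a family of bounce surfaces, but a Ricci flow in proper time solves the field equations if and only if it has constant curvature.
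\end{abstract}

\maketitle

\section{Introduction}

The vacuum equations of Weyl gravity depend only on the conformal class of the metric, so a solution can have divergent Ricci curvature and regular Weyl and Bach tensors. In Ref.~\cite{DF}, building on Ref.~\cite{DF0}, Dzhunushaliev and Folomeev called this the masking of a singularity and exhibited it for a bounce, a change in signature and a wormhole. They also observed that their bounce surfaces form a Ricci flow, and that one of their signature-changing metrics is a Ricci flow in proper time. All these metrics are conformal to the Einstein cylinder $\mathbb R\times S^3$, whose Weyl tensor vanishes identically. This leaves open which other solutions mask a singularity, and which other Ricci flows occur.

In Refs.~\cite{NK,BMR}, singularities are removed by conformal factors that diverge, and Ref.~\cite{GMB} extends this to Bianchi~IX models. Spherical wormholes with nonzero Weyl tensor are found in Refs.~\cite{Hohmann,JM}. Our problem is the opposite one: the conformal factor tends to zero, which amplifies the Weyl curvature.

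In general relativity such singularities are known as isotropic~\cite{GW}. In Ref.~\cite{AT}, it is shown that a polytropic fluid universe whose Weyl tensor vanishes initially is a Friedmann universe. In Ref.~\cite{LT}, a conformal extension is obtained from bounds on the tractor curvature and its derivatives. In Ref.~\cite{Friedrich}, Einstein spaces with positive cosmological constant are constructed from data at conformal infinity, where the Weyl tensor vanishes. The idea of rescaling such an infinity into a big bang comes from Penrose's cyclic cosmology and is carried out in Ref.~\cite{Lubbe}. These are the closest predecessors of our existence results: they correspond to the shear-free case below.

Concerning Ricci flows, a change in signature for maximally symmetric spaces is described in Ref.~\cite{CF}. We know of no earlier classification of the Ricci flows that solve Weyl gravity.

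We answer both questions, the first for collapse with bounded shape and the second for all closed three-manifolds. Sec.~\ref{weyl} gives the field equations. Sec.~\ref{cosmo} classifies the cosmological singularities and constructs bounces. Secs.~\ref{sign} and \ref{worm} treat a change in signature and wormholes. Sec.~\ref{ricci} classifies the Ricci flows, and Sec.~\ref{concl} collects the results and their limits.

\section{Weyl gravity}
\label{weyl}

We use the signature $(-,+,+,+)$, opposite to that of Ref.~\cite{DF}. The letter $c$ denotes positive constants that may change from line to line. The action $\int C_{\alpha\beta\mu\nu}C^{\alpha\beta\mu\nu}\sqrt{|g|}\,d^4x$ leads to the Bach equations
\begin{equation}
B_{\beta\nu}\equiv\nabla^\mu A_{\beta\mu\nu}+P^{\alpha\mu}C_{\alpha\beta\mu\nu}=0,\qquad
A_{\beta\mu\nu}\equiv\nabla^\alpha C_{\alpha\beta\mu\nu}=\nabla_\mu P_{\nu\beta}-\nabla_\nu P_{\mu\beta},
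\label{bach}
\end{equation}
where $P_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$. The Bach tensor is trace-free and divergence-free, and Eq.~\eqref{bach} is conformally invariant.

Consider the metric
\begin{equation}
\hat g=\epsilon\,dt^2+\gamma(t),\qquad \epsilon=\pm1,\qquad \tfrac12\partial_t\gamma=\sigma+H\gamma ,
\label{gauss}
\end{equation}
where $\gamma(t)$ is a metric on a three-manifold $\Sigma$ and the shear $\sigma$ is trace-free. Put $n=\partial_t$ and let a dot denote $\nabla_n$. The connection, Ricci tensor, scalar curvature and trace-free Ricci tensor of $\gamma$ are $D$, $\cR_{ij}$, $\cR$ and $S$, and $\Delta=D^kD_k$. The sign $\circ$ marks a trace-free part, and $X\cdot X'=X^{ij}X'_{ij}$. The Weyl tensor is given by $E_{ij}=C_{injn}$ and $M_{lij}=C_{lijn}$, since
$$
C_{lijp}=-\epsilon(\gamma_{lj}E_{ip}+\gamma_{ip}E_{lj}-\gamma_{lp}E_{ij}-\gamma_{ij}E_{lp}).
$$
The trace-free parts of the Gauss, Riccati and Codazzi equations are
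\begin{equation}
P^\circ=S+\epsilon[E-H\sigma+(\sigma^2)^\circ],\qquad
2E=-\epsilon S-\dot\sigma-H\sigma-2(\sigma^2)^\circ,\qquad
M_{lij}=(D_l\sigma_{ij}-D_i\sigma_{lj})^\circ .
\label{EM}
\end{equation}
Taking the divergence of the Weyl tensor gives
\begin{equation}
A_{njn}=D^iE_{ij}-\sigma^{ik}M_{jki},\qquad
A_{ijn}=D^lM_{lij}-\epsilon\big[\dot E+3HE-2\sigma E-E\sigma+(\sigma\cdot E)\gamma\big]_{ij}.
\label{cotton}
\end{equation}
Since $B_{nn}=D^jA_{njn}-\sigma^{ij}A_{ijn}+P^\circ\cdot E$, we get
\begin{equation}
B_{nn}=D^j(D^iE_{ij}-\sigma^{ik}M_{jki})-\sigma^{ij}D^lM_{lij}+S\cdot E
+\epsilon\big[\sigma\cdot(\dot E+2HE)-2\sigma^2\cdot E+|E|^2\big].
\label{Bnn}
\end{equation}
On a slice where the Weyl tensor vanishes, $A_{njn}=0$ and $B_{in}=D^jA_{ijn}$. There the constraints reduce to
\begin{equation}
B_{nn}=\epsilon\,\sigma\cdot\dot E,\qquad B_{in}=-\epsilon D^j\dot E_{ij}.
\label{constr}
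\end{equation}

Near a closed spacelike hypersurface, every smooth Lorentzian conformal class contains a metric \eqref{gauss} with $H=0$. To see this, solve the quasilinear wave equation $\nabla^\mu(|dt|^2\nabla_\mu t)=0$ with $t=0$ and $|dt|^2=-1$ on the hypersurface, and multiply the metric by $-|dt|^2$. In the new metric $|dt|^2=-1$ and $\Box t=0$.

We need two existence statements. First, smooth Cauchy data (the 3-jet of the metric) on a closed spacelike hypersurface that satisfy $B_{n\mu}=0$ have a local development, unique up to diffeomorphisms and conformal rescalings (Theorem~1 of Ref.~\cite{Kaminski}). Second, analytic data with $H=0$ that satisfy $B_{n\mu}=0$ have a unique analytic development \eqref{gauss} with $H=0$, in any signature. For the latter, write $\gamma=\gamma(0)e^\beta$ with $\beta$ trace-free. By Eqs.~\eqref{EM} and \eqref{cotton}, $B^\circ_{ij}=-\frac14(\partial_t^4\gamma_{ij})^\circ$ up to terms with fewer $t$-derivatives. The Cauchy--Kovalevskaya theorem therefore solves $B_{ij}^\circ=0$. The identities $B^\mu_\mu=0$ and $\nabla^\mu B_{\mu\nu}=0$ then form a linear homogeneous Cauchy--Kovalevskaya system for $B_{n\mu}$ with zero data, so $B_{n\mu}=0$.

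Finally, let $g=f^2\hat g$, and let $|C|_g$ be the Euclidean norm of the components of the Weyl tensor in an orthonormal frame adapted to the slices. Then
\begin{equation}
|C|_g=f^{-2}|C|_{\hat g}.
\label{scal}
\end{equation}
A bound on $|C|_g$ bounds every polynomial invariant of the Weyl tensor. Suppose $\hat g$ is smooth at $t=0$ and $f=f(t)$. By the conformal transformation law, the curvature components of $g$ differ from those of $f^2(\epsilon\,dt^2+\text{flat})$ by $f^{-2}O(1+|\partial_tf|/f)$. Put $\tau=\int_0^tf\,dt$. If $f\propto\tau^p$ with $0<p<1/2$, it follows that, as $\tau\to0$,
\begin{equation}
|R|\simeq\frac{6p(1-2p)}{\tau^2},\qquad
R_{\alpha\beta}R^{\alpha\beta}\simeq\frac{12p^2(3p^2-3p+1)}{\tau^4},\qquad
R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}\simeq\frac{12p^2(2p^2-2p+1)}{\tau^4}.
\label{inv}
\end{equation}

\section{Cosmological singularities and bounces}
\label{cosmo}

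Consider a smooth solution
\begin{equation}
g=f^2(t,x)\,\hat g,\qquad \hat g=-dt^2+\gamma(t),\qquad H=0,\qquad 0<t\le t_1,
\label{class}
\end{equation}
with $\Sigma$ closed and connected, $f>0$, and $f\to0$ uniformly as $t\to0$. We assume that the slices have \emph{bounded shape}: $\gamma$, $\gamma^{-1}$ and each of their spatial derivatives are bounded. Nothing is assumed about time derivatives or about a limit at $t=0$. By Sec.~\ref{weyl}, this class contains all collapses at which the conformal metric is smooth up to a closed spacelike boundary. We ask when $|C|_g$ is bounded.

\subsection{Extension through the singularity}

Suppose that $|C|_g$ is bounded. Then the tensor $E$ of $\hat g$ is bounded, and Eq.~\eqref{EM} gives $\dot\sigma=-2(\sigma^2)^\circ+O(1)$.

We first show that $\sigma$ is bounded. If it is not, choose points $(t_j,x_j)$ with $t_j\to0$ at which $L_j=|\sigma|\to\infty$ is the maximum of $|\sigma|$ over $t\ge t_j$. In a parallel orthonormal frame at $x_j$, a subsequence of $L_j^{-1}\sigma(t_j+s/L_j)$ converges, locally uniformly for $s\ge0$, to a solution of $d\sigma/ds=-2(\sigma^2)^\circ$ with $|\sigma(0)|=1$. This solution stays diagonal in a fixed basis. The parallel coframes obey $\partial_t\vartheta=\sigma\vartheta$ and are bounded with their inverses, because $\gamma$ and $\gamma^{-1}$ are. Hence the integrals $\int_0^s\sigma_i$ of the limiting eigenvalues are bounded. But the equation gives
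$$
(\sigma_1-\sigma_2)(s)=(\sigma_1-\sigma_2)(0)\exp\Big(2\int_0^s\sigma_3\Big),
$$
so $\int_0^s(\sigma_1-\sigma_2)$ grows linearly unless $\sigma_1=\sigma_2$. The same holds for the other pairs, which forces $\sigma(0)=0$, a contradiction. So $\partial_t\gamma$ and $\partial_t^2\gamma$ are bounded.

Next we use an interpolation fact. If $w(t)$ is bounded in every Sobolev space $H^k(\Sigma)$ and $\partial_t^2w$ is bounded in $H^{-2}$, then $\partial_tw$ is bounded in every $H^k$. To prove it, expand $w$ in eigentensors of a fixed Laplacian and apply to each coefficient the Landau inequality
$$
\sup|\partial_tw_j|\le c\big(\sup|w_j|+\sup|w_j|^{1/2}\sup|\partial_t^2w_j|^{1/2}\big).
$$
Taking $w=\gamma$ bounds $\partial_t\gamma$ in every $H^k$.

Each term of $B_{ij}$ contains four derivatives in total, and an even number of them are time derivatives. With $H=0$, the equation $B^\circ_{ij}=0$ therefore has the form
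\begin{equation}
\partial_t^4\gamma=\partial_tU+V .
\label{UV}
\end{equation}
Here $U$ is bilinear in $\partial_t\gamma$ and $\partial_t^2\gamma$, and $V$ contains no third time derivative. Spatial derivatives of $\partial_t^2\gamma$ enter $V$ linearly, up to second order, with coefficients free of time derivatives. So $U$ and $V$ are bounded in $H^{-2}$, and integration from $t_1$ bounds $\partial_t^3\gamma$ in $H^{-2}$. Taking $w=\partial_t\gamma$ now bounds $\partial_t^2\gamma$, and hence $U$, $V$ and $\partial_t^3\gamma$, in every $H^k$. Eq.~\eqref{UV} and its derivatives bound all higher time derivatives. Therefore \emph{$\hat g$ extends smoothly to $t=0$.}

\subsection{Data on the singular surface}

By Eq.~\eqref{scal}, the Weyl tensor of $\hat g$ vanishes at $t=0$. Put $T=\dot E|_{t=0}$. By Eqs.~\eqref{EM} and \eqref{constr}, the metric $\gamma$ and the symmetric trace-free tensors $\sigma$ and $T$ satisfy, at $t=0$,
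\begin{equation}
(D_l\sigma_{ij}-D_i\sigma_{lj})^\circ=0,\qquad D^jT_{ij}=0,\qquad \sigma\cdot T=0 .
\label{data}
\end{equation}
Conversely, take any smooth solution $(\gamma,\sigma,T)$ of Eq.~\eqref{data}. The conditions $E=0$ and $\dot E=T$, in the gauge $H\equiv0$, fix $\partial_t^2\gamma$ and $\partial_t^3\gamma$ through Eq.~\eqref{EM}. The constraints hold by Eq.~\eqref{constr}. So there is a solution $\hat g$ on both sides of $t=0$, locally unique up to gauge, whose Weyl tensor vanishes at $t=0$. Restoring the gauge $H=0$ uses a conformal factor equal to one on that surface and does not change the triple.

\subsection{The threshold for masking}

Suppose that $A$ also vanishes everywhere at $t=0$. Regard $\Phi=(C_{\alpha\beta\mu\nu},A_{\beta\mu\nu})$ as a tensor-valued two-form in $\mu\nu$, as in the Yang--Mills form of the Bach equations~\cite{KL}. Its divergence is linear in $\Phi$ by Eq.~\eqref{bach}. So is its exterior derivative. Indeed, the Bianchi identity expresses that of $C$ through $A$. The Ricci identity expresses that of $A$ as a product of $P$ and $C$, because the terms quadratic in $P$ cancel on antisymmetrization.

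Thus $\Phi$ obeys Maxwell equations with smooth coefficients and sources linear in $\Phi$. The usual energy estimate gives $\frac{d}{dt}\int_\Sigma|\Phi|^2\le c\int_\Sigma|\Phi|^2$, so $\Phi\equiv0$ and $\hat g$ is conformally flat.

If $\hat g$ is not conformally flat, $A$ and hence $\nabla_nC$ must therefore be nonzero on an open subset of the surface $t=0$. For small $t$ this gives
\begin{equation}
c^{-1}t\le\max_\Sigma|C|_{\hat g}\le c\,t .
\label{rate}
\end{equation}
By Eq.~\eqref{scal}, boundedness of $|C|_g$ requires $f^2\ge ct$ over an open subset of $\Sigma$. For $f=f(t)$ this condition is also sufficient. In particular, for $f\propto\tau^p$ with $0<p<1$ we have $t\propto\tau^{1-p}$, and
\begin{equation}
\max_\Sigma|C|_g\asymp\tau^{1-3p}.
\label{thr}
\end{equation}
For $p\le1/3$ the invariants \eqref{inv} diverge, so the singularity is masked.

The singular bounce and the signature change of Ref.~\cite{DF} have $f^2=O(t^2)$. \emph{At that rate of collapse, masking forces conformal flatness.}

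\subsection{Solutions that are not conformally Einstein}

Triples with $\sigma=0$ are Friedrich's data at conformal infinity~\cite{Friedrich}. Suppose instead that $\sigma\ne0$ and $T\ne0$ at some point of $\Sigma$, and that $\Omega^{-2}\hat g$ is Einstein for small $t>0$ near this point. Then, for some function $\lambda$~\cite{KNT,Gover},
$$
\nabla_\mu\nabla_\nu\Omega+P_{\mu\nu}\Omega=\lambda\hat g_{\mu\nu},\qquad
\nabla_\mu\lambda=-P_{\mu\nu}\nabla^\nu\Omega,\qquad
\Omega A_{\beta\mu\nu}=C_{\alpha\beta\mu\nu}\nabla^\alpha\Omega .
$$
The first two equations are a closed linear system for $(\Omega,\nabla\Omega,\lambda)$, so these fields extend smoothly to $t=0$. There $C=0$ and $A_{ijn}=T_{ij}\neq0$, so the third equation gives $\Omega=0$ near the point. The tangential part of the first becomes $-\sigma\,\partial_t\Omega=\lambda\gamma$, whence $\lambda=\partial_t\Omega=0$. The linear system then gives $\Omega\equiv0$, a contradiction. For analytic data, local solutions of this system continue along every path, so no open subset at all is conformally Einstein.

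Such data exist on every $\Sigma$. Embed $(0,1)\times T^2$ in $\Sigma$, let $\gamma=dx^2+dy^2+dz^2$ there, and put
$$
\sigma=\phi(x)(2dx^2-dy^2-dz^2),\qquad T=\psi(x)(dy^2-dz^2),
$$
where $\phi$ and $\psi$ have compact support and $\phi\psi\not\equiv0$. Then Eq.~\eqref{data} holds.

There are also analytic examples on the round unit $S^3$. Let $X_1,X_2,X_3$ be a left-invariant orthonormal frame, and put
$$
\sigma=(DDu)^\circ,\qquad T=X_1\otimes X_1-X_2\otimes X_2 .
$$
The first equation in \eqref{data} holds because $DDu+u\gamma$ is a Codazzi tensor. The second holds because the $X_i$ are geodesic and divergence-free. The third reads $(X_1^2-X_2^2)u=0$. On a representation of integer spin $j$, this operator is Hermitian, is conjugate to its negative, and acts in the odd dimension $2j+1$, so it has a kernel. Hence there are solutions $u$ among the spherical harmonics of every even degree $2j\ge2$, and these have $\sigma\not\equiv0$.

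\subsection{Bounce and inflation}

For any data \eqref{data}, choose $t_0$ so that $\hat g$ is smooth for $|t|\le\pi t_0/2$, and put
\begin{equation}
f^2=\frac{\sqrt{t^2+b^2}}{\cos^2(t/t_0)},\qquad b>0 .
\label{fb}
\end{equation}
The denominator is taken from Refs.~\cite{DF0,DF}. The volume has its minimum at $t=0$, the proper time covers the whole real line, and $f$ grows exponentially in $|\tau|$. Since $|C|_{\hat g}\le c|t|$, we have $|C|_g\le c$ everywhere, uniformly in $b$. At the bounce $f^{-3}\partial_t^2f\simeq1/(2b^3)$ as $b\to0$, so
\begin{equation}
|R|\simeq 3b^{-3},\qquad R_{\alpha\beta}R^{\alpha\beta}\simeq R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}\simeq3b^{-6}.
\label{invb}
\end{equation}

Now let $\gamma_\lambda$ be any Ricci flow on $\Sigma$. Take the data $(\gamma_\lambda,0,0)$ and $f=1/\cos(t/t_0)$, with $t_0(\lambda)$ so small that $|C|_{\hat g}\le1$. The bounce surface then has the metric $\gamma_\lambda$, and $|C|_g\le1$ everywhere. On that surface $R=\cR+6/t_0^2$, and the Weyl tensor and $R_{ni}$ vanish. It follows that $R_{\alpha\beta}R^{\alpha\beta}\ge R^2/4$ and $R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}\ge R^2/6$. At a finite singular time of a three-dimensional flow, $\max\cR\to\infty$~\cite{Hamilton}. So all its singularities, neckpinches included, are masked in the sense used for bounces in Ref.~\cite{DF}.

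We have thus proved the following. \emph{A solution \eqref{class} of bounded shape with bounded $|C|_g$ extends conformally to $t=0$ and is determined there by a triple \eqref{data}. Every such triple occurs, both as a masked singularity and as a limit of inflating bounces. If the solution is not conformally flat and $f=f(t)$, then $|C|_g$ is bounded exactly when $f^2\ge ct$, which for a power law means $p\le1/3$. Examples that are not conformally Einstein exist on every closed three-manifold.}

\section{Change in metric signature}
\label{sign}

Consider the data $(\gamma_0,0,0)$, where $\gamma_0$ is any analytic metric on $\Sigma$. We continue the solution to imaginary time across this totally geodesic surface, as for the tunneling geometries of Ref.~\cite{GH}. By uniqueness the solution is even in $t$, so $\gamma(t)=\Gamma(t^2)$ with $\Gamma(v)$ analytic near $v=0$. The Bach tensor of $-dv^2/(4v)+\Gamma(v)$ is meromorphic in $v$ and vanishes for $v>0$, hence also for $v<0$. Substituting $v=s^3$ and multiplying by $s$ gives the real-analytic tensor
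\begin{equation}
g=-\tfrac94s^2ds^2+s\,\Gamma(s^3).
\label{sc}
\end{equation}
It solves Eq.~\eqref{bach} for $s\neq0$. It is Lorentzian for $s>0$ and definite for $s<0$.

With $t=|s|^{3/2}$, the two sides are $\pm t^{2/3}[\mp dt^2+\Gamma(\pm t^2)]$. Both $\epsilon$ and $\dot\sigma(0)$ change sign from one side to the other, so Eq.~\eqref{EM} gives $E=M=0$ at $t=0$ on both. Therefore $|C|_g=O(t^{1/3})\to0$, while the invariants \eqref{inv} diverge with $p=1/4$. At $t=0$, the Gauss equation identifies $P_{ij}$ with the Schouten tensor of $\gamma_0$, and so $A_{kij}$ with its Cotton tensor.

Hence \emph{every analytic metric $\gamma_0$ on a closed three-manifold gives a masked change in signature, with nonzero Weyl tensor whenever $\gamma_0$ is not conformally flat.}

\section{Wormholes}
\label{worm}

Let $h$ be any analytic metric on a closed surface. Take $\epsilon=+1$, write $x$ for the normal coordinate $t$, and let $\eta$ be the time. The data
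$$
\gamma=-d\eta^2+h,\qquad \sigma=0,\qquad T=2d\eta^2+h
$$
satisfy Eq.~\eqref{data}, because $T$ is parallel and trace-free. They are data of Fefferman--Graham type~\cite{FG}; for round $h$ compare Ref.~\cite{Hohmann}. By uniqueness the analytic development is static, so it exists on a slab $|x|\le\pi t_0/2$. Its Weyl tensor is $O(|x|)$ in static frames and is nonzero because $T\ne0$.

Use the factor \eqref{fb} with $x$ in place of $t$. The cross-sections have area $f^2(x)[\mathrm{Area}(h)+O(x^2)]$. This diverges at both ends and, for small $b$, has a strict minimum at $x=0$, where the induced metric is $bh$. As before, $|C|_g\le c$ uniformly in $b$, and Eq.~\eqref{invb} holds at the throat.

Hence \emph{there are static wormholes with nonzero Weyl tensor whose throat has any genus and any analytic shape, and whose pinching is masked.}

\section{Ricci flows in proper time}
\label{ricci}

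Consider, on a closed connected $\Sigma$ and an open interval of $\tau$, the metric
\begin{equation}
g=-d\tau^2+\gamma(\tau),\qquad \partial_\tau\gamma_{ij}=-2\cR_{ij}.
\label{rf}
\end{equation}
If $\gamma$ has constant curvature, $g$ is conformally flat and solves Eq.~\eqref{bach}. The shrinking sphere is the example of Ref.~\cite{DF}. We prove the converse, using only the equation $B_{nn}=0$.

We may assume that $\Sigma$ is orientable. We use three published facts about Ricci flows on closed three-manifolds.
\begin{itemize}
\item[(a)] The flow is real-analytic in $\tau$ in the interior of its interval of existence~\cite{Kotschwar}.
\item[(b)] If the flow becomes singular in finite time, there are $\delta_j\to0$, times $\tau_j$ and base points such that the flows $\delta_j^{-1}\gamma(\tau_j+\delta_js)$, $-2\le s\le-1$, converge smoothly in the pointed sense to a quotient of the shrinking round $S^3$ or $S^2\times\mathbb R$. This limit is the asymptotic soliton of a singularity model~\cite{Hamilton,Perelman}.
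\item[(c)] If the flow exists for all future times, its curvature is $O(1/\tau)$ (Corollary~1.2 of Ref.~\cite{Bamler}). By Shi's estimates~\cite{Shi}, so is each covariant derivative of the curvature.
\end{itemize}
By (a), $B_{nn}=0$ holds on the maximal future extension of the flow. If $S\equiv0$ at one time, uniqueness of the flow and (a) give constant curvature at all times. So we assume, for a contradiction, that
$$
F(\tau)=\|S\|^2>0
$$
at all times, where $\|\cdot\|$ is the $L^2$ norm.

\subsection{The constraint along the flow}

The rescaling in (b) turns the metric \eqref{rf}, up to a constant factor, into $-\delta\,ds^2+\gamma(s)$. We therefore keep a parameter $0<\delta\le1$, and let a prime denote the covariant derivative with respect to the flow parameter. Hamilton's equation for the Ricci tensor gives
\begin{equation}
S'=\Delta S+G,\qquad G=\tfrac13\cR S-4(S^2)^\circ .
\label{Sev}
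\end{equation}
We have $\sigma=-S/\sqrt\delta$ and $H=-\cR/(3\sqrt\delta)$. Then Eq.~\eqref{EM} gives $E=\cE/\delta$ and $M=-Y/\sqrt\delta$, where
$$
2\cE=\Delta S+\delta S-6(S^2)^\circ,\qquad Y_{lij}=(D_lS_{ij}-D_iS_{lj})^\circ .
$$
The tensor $Y$ is the Cotton tensor of $\gamma$. By Eq.~\eqref{Bnn}, the constraint is
\begin{equation}
\delta\big[D^j(D^i\cE_{ij}-S^{ik}Y_{jki})-S^{ij}D^lY_{lij}+S\cdot\cE\big]
+S\cdot(\cE'-\tfrac23\cR\cE)+2S^2\cdot\cE-|\cE|^2=0 .
\label{ham}
\end{equation}

Put $Z=\cE'-\Delta\cE$ and $(\omega_k)_{ab}=D_a\cR_{kb}-D_b\cR_{ka}$. The variation of the connection gives $(D_kX)'=D_kX'+\cR_k^lD_lX+\omega_kX$, where $\omega_k$ acts on each index of $X$. Applying this twice and using the contracted Bianchi identity gives $(\Delta X)'=\Delta X'+2\cR^{kl}D_kD_lX+2\omega^kD_kX$. Therefore
\begin{equation}
2Z=2\cR^{kl}D_kD_lS+2[\omega^k,D_kS]+(\Delta+\delta)G-6(SG+GS)^\circ+12(D^kS\,D_kS)^\circ .
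\label{Z}
\end{equation}
Integrate Eq.~\eqref{ham} over $\Sigma$, substitute $\cE'=\Delta\cE+Z$, and move the Laplacian onto $S$. The result is
\begin{equation}
\|\cE\|^2+\frac\delta2\|Y\|^2=\int_\Sigma\Big(\frac23\cR\,S\cdot\cE-8S^2\cdot\cE-S\cdot Z\Big).
\label{id}
\end{equation}

Let $\Lambda$ be the maximum norm of $\cR_{ij}$ and its first two derivatives, and suppose that $\Lambda\le\Lambda_0$. By Eq.~\eqref{Z}, the right-hand side of Eq.~\eqref{id} is at most $c\Lambda\|S\|\,\|S\|_{H^2}$. Integration by parts gives $\|S\|_{H^2}\le c(\|\Delta S\|+\|S\|)$. It follows that
\begin{equation}
\|S\|_{H^2}^2\le cF,\qquad \|\Delta S+\delta S\|^2+\delta\|Y\|^2\le c\Lambda F,
\label{key}
\end{equation}
with constants depending only on $\Lambda_0$.

\subsection{Flows with a singularity}

Apply (b). If the limit is cylindrical, it satisfies Eq.~\eqref{ham} with $\delta=0$. Let $\kappa>0$ be the Gauss curvature of the sphere factor. Then
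$$
S=\tfrac\kappa3\,\mathrm{diag}(1,1,-2),\quad \cR=2\kappa,\quad \kappa'=2\kappa^2,\quad (S^2)^\circ=-\tfrac\kappa3S,\quad \cE=\kappa S,\quad \cE'=4\kappa\cE .
$$
The left-hand side of Eq.~\eqref{ham} is $(4-\frac43-\frac23-1)\kappa^2|S|^2=\kappa^2|S|^2\neq0$. This case is excluded.

So the limit is a quotient of the sphere of radius $r=\sqrt{-4s}$, and the convergence is global on $\Sigma$. Let $S_j$ and $F_j$ refer to the rescaled flows. By Eqs.~\eqref{Sev} and \eqref{key}, $|\partial_s\log F_j|\le c$. The tensors $S_j/F_j(-2)^{1/2}$ therefore have $L^2$ norms between two positive constants. They solve linear parabolic equations whose coefficients converge smoothly. By interior estimates, a subsequence converges smoothly for $s>-2$ to a nonzero trace-free tensor $W$ on the round limit. Dividing Eq.~\eqref{Sev} by $F_j(-2)^{1/2}$ and the integral of Eq.~\eqref{ham} by $F_j(-2)$, we get
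$$
W'=\Delta W+\frac2{r^2}W,\qquad
\int_\Sigma\Big\{\frac12W\cdot\Big[(\Delta W)'-\frac4{r^2}\Delta W\Big]-\frac14|\Delta W|^2\Big\}=0 .
$$

Decompose $W=\sum W_\nu$ with $-r^2\Delta W_\nu=\nu W_\nu$. On symmetric trace-free tensors on $S^3$, the eigenvalues are~\cite{RO}
$$
\nu=l(l+2)+q^2-6,\qquad l\ge2,\quad q=0,1,2,
$$
that is, $\nu=2,3,6,9,\dots$. We have $W_\nu'=(2-\nu)r^{-2}W_\nu$ and $(\Delta W_\nu)'=(6-\nu)r^{-2}\Delta W_\nu$. Thus $\|W_\nu\|^2=w_\nu r^{\nu+1}$ with constants $w_\nu\ge0$, and the integral identity becomes
$$
\sum_\nu\nu(\nu-4)\,w_\nu r^{\nu}=0
$$
on an interval of $r$. Every coefficient of this power series must vanish. Since neither $0$ nor $4$ is an eigenvalue, $W=0$, a contradiction.

\subsection{Flows that exist for all time}

Now take $\delta=1$. By (c), $\Lambda=O(1/\tau)$. Eqs.~\eqref{key} and \eqref{Sev} then give
\begin{equation}
N\equiv\|DS\|^2/F\to1,\qquad \partial_\tau\log F=-2N+O(1/\tau)\to-2 .
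\label{N}
\end{equation}
We show first that the flow converges to a flat metric, and then that this leads to a contradiction at second order in the curvature.

By (c), lengths change at most by powers of $\tau$. So the diameter is bounded by a power of $\tau$, and the volume of a ball of radius $\varrho\le1$ is at least $\varrho^3$ times a negative power of $\tau$. Since $F$ decays exponentially and $DS$ is bounded, $S$ decays exponentially in the maximum norm. By interpolation, so does each of its derivatives. Since $D_j\cR=6D^iS_{ij}$, the same is true of $\cR-\bar\cR$, where $\bar\cR$ is the spatial mean.

Define $a(\tau)$ by $\partial_\tau\log a=-\bar\cR/3$. Both $a$ and $1/a$ grow at most polynomially. Hence $\partial_\tau(a^{-2}\gamma)$ decays exponentially with all derivatives, and $a^{-2}\gamma$ converges smoothly to a metric of constant curvature $\kappa$. This gives
\begin{equation}
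a^2\bar\cR=6\kappa+O(e^{-c\tau}),\qquad \partial_\tau a^2=-4\kappa+O(e^{-c\tau}).
\label{a}
\end{equation}
Using Eq.~\eqref{Sev}, the formula for $(D_kX)'$ and the first bound in \eqref{key}, we find
\begin{align*}
\partial_\tau F&=-2\|DS\|^2-\tfrac13\bar\cR F+O(e^{-c\tau})F,\\
\partial_\tau\|DS\|^2&=-2\|\Delta S\|^2+\tfrac13\bar\cR\|DS\|^2+O(e^{-c\tau})F .
\end{align*}
As in the standard Dirichlet quotient argument, $\|DS\|^4\le F\|\Delta S\|^2$ now gives $\partial_\tau\log(a^2N)\le O(e^{-c\tau})$. Since $N\to1$, the positive function $a^2$ is bounded. By Eq.~\eqref{a}, $\kappa=0$ and $\bar\cR$ decays exponentially. So $\gamma(\tau)$ itself converges smoothly to a flat metric $\gamma_\infty$.

By Eq.~\eqref{N}, $F(\tau-1)\le cF(\tau)$. Parabolic estimates for Eq.~\eqref{Sev} then show that $S$ and $\cR-\bar\cR$ are $O(F^{1/2})$ with all derivatives. The mean is smaller. Integrating $\partial_\tau\int\cR=\int(2|S|^2-\frac13\cR^2)$ from infinity gives
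$$
|\bar\cR(\tau)|\le cF(\tau)+c\int_\tau^\infty\bar\cR^2 .
$$
Since $F$ is eventually decreasing and $\int_\tau^\infty|\bar\cR|\to0$, taking the supremum over later times yields $\bar\cR=O(F)$.

Along a sequence of times, $F^{-1/2}\cR_{ij}$ therefore converges smoothly to a tensor $\rho$ on $(\Sigma,\gamma_\infty)$ with
$$
\|\rho^\circ\|=1,\qquad \int_\Sigma\mathrm{tr}\rho=0,\qquad D_j\mathrm{tr}\rho=6D^i\rho^\circ_{ij}.
$$
By Eq.~\eqref{key} and interpolation, $\cE$ and $Y$ are $o(F^{1/2})$ with all spatial derivatives. Hence $\Delta\rho^\circ=-\rho^\circ$, and $\rho-\frac14(\mathrm{tr}\rho)\gamma_\infty$ is a Codazzi tensor. Pass to a flat torus that covers $\Sigma$. The conditions on $\rho$ restrict its wave vectors to $|k|=1$, and each Fourier coefficient of the Codazzi tensor is proportional to $k\otimes k$. Thus
\begin{equation}
\rho=\sum_{|k|=1}3\theta_k(k\otimes k+\gamma_\infty)e^{ik\cdot x},
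\label{rho}
\end{equation}
a finite sum in which some $\theta_k\ne0$.

Now apply $\partial_\tau-\Delta$ to Eq.~\eqref{ham}. The tensors $\cE'-\Delta\cE$ and $Y'-\Delta Y$ are at least quadratic in the curvature, so all time derivatives of $\cE$ and $Y$ are also $o(F^{1/2})$. Every term of Eq.~\eqref{ham} other than $D^jD^i\cE_{ij}$ is a product of such a tensor with a factor $O(F^{1/2})$. So is the commutator of $\partial_\tau-\Delta$ with the double divergence, applied to $\cE$. It follows that
\begin{equation}
D^jD^iZ_{ij}=o(F).
\label{obs}
\end{equation}

The limit of $2Z/F$ is the quadratic part of Eq.~\eqref{Z}, evaluated on $\rho$. Consider its coefficient of $e^{2ik\cdot x}$. Two unit vectors sum to $2k$ only if both equal $k$, so only the mode $k$ contributes. This mode has trace $12\theta_k$ and trace-free part $\theta_kQ$, where
$$
Q=3k\otimes k-\gamma_\infty,\qquad (Q^2)^\circ=Q,\qquad Q(k,k)=2 .
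$$
For it, $G=4\theta_k^2Q-4\theta_k^2Q=0$. Also $k^l\omega_l=0$, because $k$ is an eigenvector of the coefficient in Eq.~\eqref{rho}. The first and last terms of Eq.~\eqref{Z} each give $-12\theta_k^2Q$. So the coefficient of $e^{2ik\cdot x}$ in the limit of $D^jD^iZ_{ij}/F$ is $96\,\theta_k^2$. By Eq.~\eqref{obs}, every $\theta_k$ vanishes, a contradiction.

Both cases are now excluded, and we have proved the following. \emph{Let $\gamma(\tau)$ be a Ricci flow on a closed connected three-manifold, on any open time interval. The metric $-d\tau^2+\gamma(\tau)$ solves vacuum Weyl gravity if and only if $\gamma$ has constant sectional curvature. The single equation $B_{nn}=0$ already forces this.}

\section{Discussion and conclusions}
\label{concl}

Masking does not depend on conformal flatness or on symmetry. It depends on the rate of collapse. In a solution that is not conformally flat, the field equations allow the Weyl tensor to vanish on a Cauchy surface, but only to first order in conformal time, and this fixes the exponent $1/3$. The two links with Ricci flows noticed in Ref.~\cite{DF} turn out to be very different: the one through bounce surfaces holds for every flow, and the one through proper time holds only for space forms.

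The results have the following limits. Sec.~\ref{cosmo} does not cover collapse with unbounded shape, such as Kasner behavior, or collapse that takes infinite conformal time. The threshold concerns the components of the Weyl tensor. It fails for its scalar invariants alone, since plane waves solve Eq.~\eqref{bach} and have vanishing Weyl invariants for every conformal factor. Secs.~\ref{sign} and \ref{worm} use analytic data.

In Sec.~\ref{ricci}, it is essential that the flow parameter is the proper time. The Schwarzschild interior multiplied by $r/(2m-r)$ is a solution with slices $dz^2+r^3(2m-r)^{-1}dS_2^2$, and these form a Ricci flow on $S^1\times S^2$ with the parameter $-r^3/(4m-2r)$.

The main conclusions are these:
\begin{itemize}
\item Masked cosmological singularities of bounded shape are conformally smooth and correspond to the solutions of Eq.~\eqref{data}.
\item For a scale factor $\tau^p$ with $0<p<1$, they can have a nonzero Weyl tensor exactly when $p\le1/3$. In that range, examples that are not conformally Einstein exist on every closed three-manifold.
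\item Bounces, changes in signature and wormholes can all be masked with a nonzero Weyl tensor and with freely chosen geometry of the singular surface.
\item A Ricci flow on a closed three-manifold solves Weyl gravity in proper time exactly when it has constant curvature.
\end{itemize}

\end{document}
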